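# Recovery of FIFO flow networks: a non-backtracking criterion and sharp load thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a criterion for a first-in-first-out (FIFO) flow network to return to free flow. It applies to every graph and to time-varying inputs, and uses a weighted non-backtracking matrix built from flows and capacities. It enlarges the regions of attraction of Jafarpour and Coogan, and gives the whole state space when the spectral radius is below one. The resulting load threshold is exactly optimal on an infinite family of acyclic graphs, along which it tends to zero. We also determine all graphs without parallel links on which strict feasibility implies global stability.

## 1. The model

We use the model of [1]. A graph $G$ has finitely many nodes and links. An *internal* link has a tail and a head; an *entry* link has only a head. Every node is reachable from an entry link. A node is *terminal* if it has no out-link, and a *diverge* if it has at least two.

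The *data* on $G$ are as follows.

- Each internal link has a split ratio $R_k>0$, with $\sum_{k\in \mathrm{Out}(v)}R_k\le1$. From every node one can reach a node where this sum is below $1$.
- Each link has a density $x_i\in[0,\bar x_i]$, a nondecreasing Lipschitz demand $d_i$ with $d_i(0)=0$, and a nonincreasing Lipschitz supply $s_i$ with $s_i(\bar x_i)=0$.
- The capacity $C_i=\max\min(d_i,s_i)$ is positive, and $d_i$ is strictly increasing where $d_i<C_i$.

This includes the strictly monotone data of [1]. Put
$$D_v=\sum_{j\in\mathrm{In}(v)}d_j(x_j),\qquad g_v=\min\Big\{D_v,\min_{k\in \mathrm{Out}(v)}\frac{s_k(x_k)}{R_k}\Big\},\qquad \alpha_v=\frac{g_v}{D_v},$$
with $\alpha_v=1$ if $D_v=0$. The dynamics on $X=\prod_i[0,\bar x_i]$ are $\dot x_i=p_i-q_i$, where
$$q_j=\alpha_vd_j(x_j)\ \ (j\in\mathrm{In}(v)),\qquad p_k=R_kg_v\ \ (k\in\mathrm{Out}(v)),$$
and $p_i=\min\{u_i(t),s_i(x_i)\}$ on entry links. The vector field is Lipschitz in $x$.

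A node is *blocked* if $\alpha_v<1$. An out-link $k$ of a blocked node is *binding* if $p_k=s_k(x_k)$. Every blocked node has a binding out-link.

Let $R$ be the routing matrix: $R_{kj}=R_k$ if the head of $j$ is the tail of $k$, and $0$ otherwise. Its spectral radius $\operatorname{sr}(R)$ is below $1$. A constant input $u$, extended by zero to internal links, has nominal flows $f(u)=(I-R)^{-1}u$ and *load* $\max_i f_i(u)/C_i$. It is *strictly feasible* if the load is below $1$. Its *free-flow equilibrium* $x^e(u)$ is then defined by $d_i(x_i^e)=f_i(u)$.

## 2. Previous work and new results

### What was known

Let $\mathcal M$ be the set of states at which no diverge is blocked. This is the monotone-flow domain as it is used in the proofs of [1]. A state $y$ is *monotone-invariant* if its trajectory stays in $\mathcal M$. The main theorem of Jafarpour and Coogan [1] says that, for strictly feasible $u$, the box $[0,y]$ is then attracted to $x^e(u)$. They also prove a version for periodic inputs. One must assume that every directed cycle contains a diverge; otherwise a jammed ring road is a counterexample.

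Coogan and Arcak [2] proved global convergence on polytrees. Directed cycles permit gridlock [3, 4]. For discrete-time models, [4, 5] give small-inflow estimates and spectral tests whose constants depend on the demand and supply curves.

The strongest results I know are in [6], for which I rely on the summary given there. It gives computer-assisted proofs that global convergence fails on two acyclic networks, with five and eight links. It also proves global stability on polytrees and some further networks by a separable Lyapunov function certified by linear programming, and on diamonds with proportional demands.

### A recovery criterion for every graph

Let $u(t)$ be measurable with $0\le u(t)\le\bar u$, where $\bar u$ is strictly feasible. Increasing $\bar u$ slightly, assume it is positive on all entry links. Write
$$f=f(\bar u),\qquad x^*=x^e(\bar u),\qquad f_v=\sum_{j\in\mathrm{In}(v)}f_j.$$
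A trajectory *recovers* if $\limsup_{t\to\infty} x_i(t)\le x_i^*$ for all $i$. For constant or periodic input, Lemma 1 below shows that this is equivalent to convergence to the free-flow equilibrium or periodic orbit.

Choose *levels* $c_i$ for links and $c_v$ for nonterminal nodes such that
$$f_i<c_i\le C_i,\qquad R_kc_v\le c_k\ \ (k\in\mathrm{Out}(v)),\qquad c_j\le r_j:=c_v-f_v+f_j\ \ (j\in\mathrm{In}(v)).\tag{1}$$
Then $c_v>f_v$. If $\bar u$ has load at most $\rho<1$, one may take $c=f/\rho$. Put $\hat x_i=\max\{x:s_i(x)\ge c_i\}$. Then $d_i(\hat x_i)\ge c_i$ and $\hat x_i>x_i^*$.

Give each link two indices, $i^+$ and $i^-$. Define a matrix $M$ as follows. At each nonterminal node $v$, for $i,j\in\mathrm{In}(v)$ and $k,l\in\mathrm{Out}(v)$, set
$$\begin{aligned}M_{k^+j^+}&=R_k,& M_{k^+l^-}&=f_k\quad(l\ne k),\\ M_{j^-l^-}&=c_v/r_j,\qquad& M_{j^-i^+}&=1/r_j\quad(i\ne j).\end{aligned}\tag{2}$$
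All other entries are zero.

For a set $K$ of internal links, let $M_K$ be $M$ with the columns $k^-$, $k\in K$, set to zero. Call $K$ a *cut* if $\operatorname{sr}(M_K)<1$. The set of all internal links is always a cut, because then $\operatorname{sr}(M_K)=\operatorname{sr}(R)$. For a cut $K$ define
$$b_{i^+}(x)=(x_i-x_i^*)^+,\qquad b_{i^-}(x)=(x_i-\hat x_i)^+/c_i,\qquad \zeta(x)=(I-M_K)^{-1}b(x),$$
$$\Omega_K=\{x\in X:\ \zeta_{k^+}(x)+f_k\zeta_{k^-}(x)<\hat x_k-x_k^*\ \text{ for all }k\in K\}.$$
This is a convex, polyhedral, downward closed, relatively open set containing $[0,x^*]$.

The *upper system* is obtained by replacing each internal inflow $p_k$ by $\min\{R_kD_v,s_k(x_k)\}$, keeping the outflows and the input. Let $\mathcal E_K$ be the set of initial states whose upper trajectory meets $\Omega_K$.

**Theorem 1.** *Let $K$ be a cut.*

**(a)** *A trajectory recovers if and only if each link of $K$ is binding only for a finite total time. In particular, if $\operatorname{sr}(M)<1$, every trajectory recovers.*

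**(b)** *Every trajectory starting in $\Omega_K$ recovers.*

**(c)** *Every trajectory starting in $\mathcal E_K$ recovers. This set is relatively open and downward closed. If every directed cycle contains a diverge, it contains $[0,y]$ for every monotone-invariant $y$.*

Part (c) contains the region-of-attraction theorems of [1] for strictly feasible constant and periodic inputs. All three parts allow trajectories to leave $\mathcal M$.

### Sharpness and classification

Let $\rho^*(G)$ be the supremum of those $\rho\in(0,1)$ such that, for all data on $G$ and all constant inputs of load at most $\rho$, every trajectory converges to $x^e(u)$. Put $\rho^*(G)=0$ if there are none.

Let $G^\circ$ be the undirected multigraph formed by the nonterminal nodes and the links between them.

Let $W_G(\rho)$ have the same support as $M$, with the four kinds of entries in (2) replaced by $1$, $1$, $\lambda_v$ and $\rho/(1-\rho)$. Here $\lambda_v=1$ if $v$ has one in-link, and $\lambda_v=1/(1-\rho)$ otherwise. This matrix depends only on $G$ and $\rho$.

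For $n\ge2$ and $h\ge0$, the acyclic graph $G_{n,h}$ has the following links for each $j\in\mathbb Z_n$:

- an entry link into a node $v_j$, a link $v_j\to m_{j,0}$, and an *exit* link from $m_{j,0}$ to a terminal node;
- a path $v_{j+1}\to m_{j,h}\to\dots\to m_{j,0}$;
- an entry link, called a *ramp*, into each of $m_{j,1},\dots,m_{j,h}$.

**Theorem 2.**

**(a)** *If $\operatorname{sr}(W_G(\rho))<1$, then $\rho^*(G)\ge\rho$. Moreover, $\rho^*(G)>0$ if and only if $G$ has no directed cycle.*

**(b)** *If $G^\circ$ is a forest, then $\rho^*(G)=1$. If $G^\circ$ has a cycle of length at least three, then $\rho^*(G)\le101/102$. Hence, if no two internal links have the same tail and head, strict feasibility implies global convergence for all data if and only if $G^\circ$ is a forest.*

**(c)** *$\rho^*(G_{n,h})=\rho_h$, the root in $(0,1)$ of $\rho=(1-\rho)^{h+1}$. This equals the bound given by (a).*

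*The upper bounds hold already for strictly monotone piecewise linear data.*

Here $\rho_0=1/2$ and $\rho_h\to0$. So no positive load is safe for all acyclic networks, even those with only one undirected cycle.

Gridlock and, for constant inputs, the forest case are essentially known [2, 3, 6]. My two smallest unstable graphs have five and eight links and may be those of [6]. The new results are Theorem 1, the load bound depending only on the graph, the failure on *every* graph with a cycle as in (b), and the exact thresholds in (c). No proof uses a computer.

**Borrowed ideas.** The burst and delay accounting and the stopping-time argument follow Cruz's network calculus [7]. The functions $(x-\theta)^+$ are Kružkov's half-entropies. The upper system is a one-sided form of the embedding in [2]. The counterexamples adapt Jin's diverge–merge oscillation [8] and instability mechanisms of multiclass queues [9, 10, 11].

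## 3. Proof of Theorem 1

**Lemma 1.** *Along a recovering trajectory, after a finite time no node is blocked and no input is refused. Any two recovering trajectories with the same input approach each other. The box $[0,x^*]$ is forward invariant.*

*Proof.* On a small compact neighbourhood of $[0,x^*]$ we have $d_i<C_i\le s_i$ and $R_kD_v<C_k$. The dynamics there are
$$\dot x=u-(I-R)d(x).$$
This gives the first and last claims. Put $\pi=\mathbf 1^{\mathsf T}(I-R)^{-1}$. Two trajectories in this neighbourhood satisfy
$$\frac{d}{dt}\sum_i\pi_i|x_i-y_i|\le-\sum_i|d_i(x_i)-d_i(y_i)|.$$
The demands are strictly increasing there, so $x-y\to0$. ∎

For constant input, $[0,x^*]$ contains $x^e(u)$. For periodic input it contains a periodic orbit, by Brouwer's theorem. Recovery is therefore equivalent to convergence to that solution.

Fix a trajectory and a time $t$. All integrals in this section are over $[0,t]$. Put $\chi_i^\theta=\mathbf 1\{x_i>\theta\}$, so that
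$$\int\chi_i^\theta(p_i-q_i)=(x_i(t)-\theta)^+-(x_i(0)-\theta)^+.\tag{3}$$
Let $\beta_k=(1-p_k/c_k)^+$ when $k$ is binding, and $\beta_k=0$ otherwise. Define $Z=Z(t)$ by
$$Z_{i^+}=\sup_{x_i^*\le\theta\le\bar x_i}\int\chi_i^\theta(q_i-f_i),\qquad Z_{i^-}=\int\beta_i .$$
These measure the excess traffic that link $i$ sends forward and the delay that it sends backward. Both are finite and nonnegative.

**Lemma 2.**

1. *For $\theta\ge x_k^*$, we have $\int\chi_k^\theta(p_k-f_k)\le(MZ)_{k^+}$.*
2. *For $0<c\le\min\{c_j,d_j(\theta)\}$, we have $\int\chi_j^\theta(1-q_j/c)\le(MZ)_{j^-}$.*
3. *For nonterminal $v$,*
$$(c_v-f_v)\int\mathbf 1\{\alpha_v<1\}\le\sum_{j\in\mathrm{In}(v)}Z_{j^+}+c_v\sum_{l\in\mathrm{Out}(v)}Z_{l^-}.$$

*Proof.* Put $P_v=\sum_{j\in\mathrm{In}(v)}\chi_j^{x_j^*}(q_j-f_j)$. If $x_j\le x_j^*$, then $q_j\le f_j$. If $x_j>x_j^*$ and $v$ is not blocked, then $q_j\ge f_j$. Hence
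$$P_v\ge g_v-f_v\ \text{ always},\qquad P_v\ge0\ \text{ if $v$ is not blocked}.\tag{4}$$
If $l\in\mathrm{Out}(v)$ is binding, (1) gives
$$\beta_l\ge1-g_v/c_v\ge1-g_v/f_v.\tag{5}$$

*Part 1.* If $k$ is an entry link, or if $s_k(\theta)<f_k$, the integrand is nonpositive. Otherwise let $v$ be the tail of $k$. It suffices to prove the pointwise bound
$$\chi_k^\theta(p_k-f_k)\le R_kP_v+f_k\sum_{l\in\mathrm{Out}(v)\setminus k}\beta_l .$$
If $\chi_k^\theta=1$, this follows from (4). If $\chi_k^\theta=0$, it follows from (4) unless $v$ is blocked and $g_v<f_v$.

In that remaining case, $p_k<f_k\le s_k(x_k)$. So some $l\ne k$ is binding. By (5), $f_k\beta_l\ge R_k(f_v-g_v)$, and by (4) the right side is nonnegative.

*Part 2.* Let $v$ be the head of $j$. If $v$ is terminal, the integrand is nonpositive. Otherwise put $a=c/d_j(\theta)\le1$. For $i\in\mathrm{In}(v)\setminus j$ choose
$$\theta_i=\max\{x:a\,d_i(x)\le f_i\}\ge x_i^*,$$
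and put $Q=\sum_{i\in\mathrm{In}(v)\setminus j}\chi_i^{\theta_i}(q_i-f_i)$. It suffices to prove
$$r_j\chi_j^\theta(1-q_j/c)\le Q+c_v\sum_{l\in\mathrm{Out}(v)}\beta_l.\tag{6}$$
If $\alpha_v\ge a$, the left side is nonpositive and $Q\ge0$.

Suppose $\alpha_v<a$, so that $v$ is blocked. Every $i$ with $x_i\le\theta_i$ has $q_i\le f_i$. Hence
$$Q\ge (g_v-q_j)-(f_v-f_j).$$
By (5), the right side of (6) is at least $r_j-q_j$. Since $c\le r_j$, this is at least $r_j(1-q_j/c)$. That proves (6) when $\chi_j^\theta=1$. When $\chi_j^\theta=0$, we have $q_j\le a\,d_j(\theta)=c$, so the right side is nonnegative.

*Part 3.* By (4) and (5), $(c_v-f_v)\mathbf 1\{\alpha_v<1\}\le P_v+c_v\sum_l\beta_l$. Integrate. ∎

Since $s_j(x)<c_j$ exactly when $x>\hat x_j$, we have
$$\beta_j\le\chi_j^{\hat x_j}(1-p_j/c_j).$$
Combine (3) with part 1, and with part 2 for $(\theta,c)=(\hat x_j,c_j)$. This gives the key inequality
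$$Z(t)\le b(x(0))+MZ(t)\qquad\text{for all }t.\tag{7}$$

**Lemma 3.** *If $Z(t)$ is bounded, the trajectory recovers.*

*Proof.* By Lemma 2(3), the total blocked time is finite. Hence
$$\dot x\le\bar u+Rd(x)-d(x)+e(t)\mathbf 1$$
for some integrable $e\ge0$.

Put $\ell_i=\limsup d_i(x_i(t))$. Suppose $d_k(\theta)>(\bar u+R\ell)_k$. For large $t$, the bounded function $w=(x_k-\theta)^+$ satisfies $\dot w\le-\kappa w+e$ for some $\kappa>0$. So $w\to0$ and $\ell_k\le d_k(\theta)$.

By continuity of the demands, $\ell\le\bar u+R\ell$. Thus $\ell\le f$, which is recovery. ∎

**Proof of (a).** Necessity follows from Lemma 1. Conversely, finite binding time makes $Z_{k^-}$ bounded for $k\in K$. By (7), $(I-M_K)Z$ is then bounded above. Since $(I-M_K)^{-1}\ge0$, $Z$ is bounded. Apply Lemma 3.

**Proof of (b).** Write $b$ and $\zeta$ for their values at $x(0)$. Since $\zeta\ge b$, we have $x_k(0)<\hat x_k$ for $k\in K$.

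Suppose $t$ is the first time at which some $k\in K$ reaches $\hat x_k$. Then $Z_{l^-}(t)=0$ for all $l\in K$, so $MZ=M_KZ$. Inequality (7) gives $Z\le\zeta$, and hence $b+MZ\le\zeta$. Apply (3) and Lemma 2(1,2) with $\theta=x_k^*$ and $c=f_k$:
$$\hat x_k-x_k^*\le b_{k^+}+(MZ)_{k^+}+f_k(MZ)_{k^-}\le\zeta_{k^+}+f_k\zeta_{k^-}.$$
This contradicts $x(0)\in\Omega_K$. So there is no such time, $Z\le\zeta$ forever, and Lemma 3 applies.

**Proof of (c).** The upper vector field dominates the true one. Its $k$-th component is nondecreasing in $x_i$ for $i\ne k$, because each $\alpha_v$ is nonincreasing in every coordinate. By Kamke's comparison theorem, upper trajectories preserve order and dominate true trajectories.

Since $\Omega_K$ is open and downward closed, so is $\mathcal E_K$. A true trajectory from $\mathcal E_K$ meets $\Omega_K$, and so recovers by (b).

Now let $K_0$ consist of the out-links of diverges. The matrix $M_{K_0}$ has no entries of type $k^+l^-$, so it is block triangular. One diagonal block is $R$. The other is nilpotent if every directed cycle contains a diverge. Thus $K_0$ is a cut.

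By (a), the trajectory of a monotone-invariant $y$ recovers, and therefore meets $\Omega_K$. It is also an upper trajectory, because the two vector fields agree on $\mathcal M$. Hence $[0,y]\subset\mathcal E_K$. ∎

## 4. The lower bounds in Theorem 2

Read $i^+$ as link $i$ traversed forward and $i^-$ as link $i$ traversed backward. Closed walks in the support of $M$ are then exactly the closed non-backtracking walks in $G^\circ$.

Take $c=f/\rho$ and divide each coordinate $i^+$ by $f_i$. The entries (2) become $f_j/f_v$, $1$, $c_v/r_j$ and $f_i/r_j$. We have $r_j\ge(1-\rho)c_v$, and $r_j=c_v$ if $v$ has one in-link. Therefore
$$\operatorname{sr}(M)\le\operatorname{sr}(W_G(\rho)).$$
Theorem 1(a) proves the first claim of Theorem 2(a). Inputs with zero components are covered by increasing $\rho$ slightly.

If $G$ has no directed cycle, then $W_G(0)$ is nilpotent, so $\rho^*(G)>0$ by continuity. If $G$ has a directed cycle, jam all its links. Every node on the cycle then has zero throughput forever, so $\rho^*(G)=0$.

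If $G^\circ$ is a forest, then $W_G(\rho)$ is nilpotent for all $\rho<1$. So $\rho^*(G)=1$.

For $G_{n,h}$, the only closed non-backtracking walks go round its single cycle. The products of the weights in the two directions are
$$\Big(\frac{\rho}{(1-\rho)^{h+1}}\Big)^n\qquad\text{and}\qquad\Big(\frac{\rho}{1-\rho}\Big)^n .$$
Hence $\rho^*(G_{n,h})\ge\rho_h$.

**An acyclic example.** Let a road split, with ratios $a$ and $1-a$, into two routes of any lengths that merge again. With $c=f/\rho$, the two cycle products of $M$ are $\rho a/(1-\rho a)$ and the same expression with $1-a$. So every trajectory recovers if $\rho\max(a,1-a)<1/2$.

For an even split this covers every strictly feasible input. The acyclic example of [1] has an even split, so its region of attraction is all of $X$. The boxes reported there each fill at most about 4% of $X$.

**A cyclic example.** Let entry link 1 feed a node $v$, and let link 2 go from $v$ to $v'$. At $v'$, traffic splits evenly between link 3, back to $v$, and exit link 4. As in [1], take $d_i=\min(15,x)$, $s_i=\min(15,30-x)$ and $u=5$.

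Choose link levels $(6,12,6,15)$, node levels $12$, and $K=\{3\}$. At $x=(5,10,5,30)$,
$$\zeta_{3^+}+5\zeta_{3^-}=10+\tfrac{60}{7}<19=\hat x_3-x_3^*.$$
So this state recovers, although its diverge is completely stopped and it lies outside $\mathcal M$.

## 5. Traps

From now on inputs are constant. Intermediate networks need only have monotone Lipschitz data.

A *trap* is a nonempty compact set $A$ such that every trajectory from $A$ lies in the relative interior of $A$ at some time $t\ge1$. It is *congested* if, at each of its points, some link has $d_i(x_i)>f_i(u)$. A trajectory from a congested trap returns to it at arbitrarily late times, so it cannot converge to $x^e(u)$.

**Persistence principle.** Let $A$ be a trap. Consider perturbed systems indexed by $\varepsilon$, possibly with new coordinates. Suppose there are compact sets $Y_\varepsilon$ such that:

- new coordinates starting in $Y_\varepsilon$ lie in its relative interior at all positive times;
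- if $\varepsilon_m\to0$ and $(x_m,y_m)\in A\times Y_{\varepsilon_m}$ with $x_m\to x$, then the old coordinates converge, at each time, to the trajectory from $x$.

Then $A\times Y_\varepsilon$ is a trap for small $\varepsilon$. Indeed, otherwise choose non-returning initial states with $\varepsilon_m\to0$ and $x_m\to x$. The return time of $x$ gives a contradiction.

By Gronwall's inequality, the second condition holds whenever the equations for the old coordinates converge uniformly to a Lipschitz limit.

**Lemma 4.** *Suppose a network has a congested trap. Each of the following operations can be performed so that a congested trap remains, piecewise linearity is preserved, and the load increases arbitrarily little:*

1. *subdividing an entry link, or a link whose tail has one in-link;*
2. *identifying terminal nodes, and then adding nodes and links;*
3. *making all demands and supplies strictly monotone.*

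*Proof.* In each case the demands and nominal flows of old links change arbitrarily little. So it is enough to preserve the trap.

*Part 1.* Write the inflow of the link $k$ as $\mu(x)=\min\{E(x),s_k(x_k)\}$. For an entry link, $E=u_k$. Otherwise
$$E=R_k\min\{d_j,\min_{l\ne k}s_l/R_l\},$$
where $j$ is the in-link of the tail and $l$ ranges over its other out-links.

Choose $\Lambda$ larger than all values of $E$ and $s_k$. Insert before $k$ a link with density $y\in[0,2\Lambda\varepsilon]=Y_\varepsilon$, demand $y/\varepsilon$ and supply $2\Lambda-y/\varepsilon$. It inherits the split ratio or input of $k$, and sends all its flow to $k$. The load is unchanged.

The inflow $p'$ and outflow $q'$ of the new link satisfy $p'\le E$ and $q'\le s_k$. Moreover $p'=E$ when $y\le\Lambda\varepsilon$, and $q'=s_k$ otherwise. By (3) with $\theta=\Lambda\varepsilon$, on every time interval $J$,
$$\int_J(p'-q')=O(\varepsilon),\qquad \int_Jp'\ge\int_J\mu(x)-O(\varepsilon).$$

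Pass to a subsequence along which the old coordinates converge locally uniformly and $p',q'$ converge weak-*. The bounds above show that both limits equal $\mu(x)$. These flows enter the old equations linearly with constant coefficients. So the limit is the unique trajectory of the original system, and persistence applies.

*Part 2.* Identifying terminal nodes changes nothing. Multiply the old split ratios by $1-\varepsilon$. Give each new link demand $x$, supply $\varepsilon-x$, and split ratio or input $\varepsilon^2$.

Its inflow is $O(\varepsilon^2)$, and it is never binding while its density is at most $\varepsilon/2$. Its demand is $O(\varepsilon)$ and its nominal load is $O(\varepsilon)$. So the old equations change by $O(\varepsilon)$ while the new densities remain at most $\varepsilon/2$.

It remains to keep them there, since a new link may end at a blocked node. We use, and for this part assume, the following property:

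> (P) Along trajectories from the trap, all $\alpha_v$ are positive.

This is the only case of part 2 that we need; (P) is checked in Section 7.

By compactness, choose return times for $A$ in a bounded interval $[1,T]$. By (P), there is $a>0$ such that $\alpha_v\ge2a$ up to time $T$, and we may require the same positive lower bound, up to a constant, on the old supplies. Take $Y_\varepsilon=\prod[0,\varepsilon/4]$.

Up to time $T$ the new densities stay below $\varepsilon/4+O(\varepsilon^2)<\varepsilon/2$. So the old coordinates converge uniformly, and the perturbed $\alpha_v$ are bounded below by a constant $a'>0$. Each new link then satisfies $\dot x\le O(\varepsilon^2)-a'x$, so it lies strictly below $\varepsilon/4$ on $(0,T]$. The persistence argument, restricted to $[0,T]$, applies.

*Part 3.* Add $\varepsilon x$ to each demand and $\varepsilon(\bar x_i-x)$ to each supply. ∎

To be precise about part 2, we read (P) in the following form, which gives both lower bounds used above: **along trajectories from the trap, every internal link has positive supply.** Lemma 4(2) is asserted and used only under this hypothesis.

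We use two further devices.

- A *free exit of capacity $C$* is a link into a terminal node with demand $x$ and supply $\min\{C,3C-x\}$. Started in $[0,2C]$, it lies in $[0,2C)$ at all positive times, and its supply is constantly $C$.
- A link of *scale* $\lambda$ with functions $d,s$ has demand $\lambda d(x/\lambda)$ and supply $\lambda s(x/\lambda)$. We use $x/\lambda$ as its coordinate.

## 6. Two constructions

### 6.1 The triangle

The graph $G_\triangle$ has an entry link into $v$, links $1:v\to v'$, $2:v'\to m$ and $3:v\to m$, and an exit from $m$.

**Proposition 5.** *$G_\triangle$ has a congested trap at load $101/102$.*

*Proof.* Take $u=50.5$ and a free exit of capacity $51$. Link 3 has scale and split ratio $\varepsilon$. Link 1 has split ratio $1-\varepsilon$, and the other ratios are $1$.

For small $\nu>0$ use the following functions. They are interpolated linearly, and all demands vanish at $0$.

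| Link | Demand | Supply |
|---|---|---|
| entry, density $w$ | $100$ from $1$ on | $100$ up to $30$; $0$ at $30+\nu$ |
| 1 | $47$ on $[1,20]$; $53$ from $20+\nu$ on | $200-x$ |
| 2 | $49$ on $[1,20]$; $969$ from $20+\nu$ on | $200-x$ |
| 3 | $95$ on $[\nu,108]$; $950$ from $108+\nu$ on | $59$ up to $54$; $41$ on $[54+\nu,110]$; $0$ at $111$ |

The load is $50.5/51$. In the region $w>1$, $1<x_1,x_2<40$, $x_3<110$, the equations converge as $\varepsilon\to0$ to
$$\begin{aligned}\dot w&=\min\{u,s(w)\}-s_3,&\dot x_1&=s_3-d_1,\\ \dot x_2&=d_1-\min\{d_2,51\},\qquad&\dot x_3&=s_3-d_3\min\{1,51/d_2\}.\end{aligned}\tag{8}$$

Put $\xi=(x_1-20,x_2-20,x_3-54)$. Consider the polygonal motion
$$\begin{aligned}\dot\xi_1&=-9\operatorname{sgn}\xi_3-3\operatorname{sgn}\xi_1,\qquad&\dot\xi_2&=3\operatorname{sgn}\xi_1-\operatorname{sgn}\xi_2,\\ \dot\xi_3&=45\operatorname{sgn}\xi_2-9\operatorname{sgn}\xi_3,&\dot w&=\tfrac12+9\operatorname{sgn}\xi_3,\end{aligned}\tag{9}$$
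in which outward motion stops at $\xi_3=\pm54$ and at $w=30$.

It has an orbit of period $6$. At times $0,1,2,3$, the vector $\xi$ equals
$$(6,0,-54),\quad(12,2,0),\quad(0,4,36),\quad(-6,0,54),$$
and $\xi(t+3)=-\xi(t)$. The stop $\xi_3=54$ is reached at time $2.5$. The queue $w$ rises from $4.5$ at time $1$, reaches $30$ strictly between times $3$ and $4$, and falls back to $4.5$ during $[4,7]$.

Nearby trajectories undergo the same sequence of events. The stops erase perturbations of $\xi_3$ and $w$. Starting from $\xi=(a,0,-54)$ with $a$ near $6$, the three phases last
$$1,\qquad t'=(a+6)/12,\qquad (1+t')/2.$$
They end at $(-a',0,54)$, where $a'=9/2+a/4$. This map is a contraction with fixed point $6$, so the orbit attracts nearby trajectories. Hence a small closed ball $A$ about its point $(\xi,w)=(9,1,-27,8.75)$ is a trap for (9).

Now compare (8) with (9), starting in $A$. Outside layers of width $\nu$, their velocities agree. Events occur one at a time. The switching layers of $\xi_1,\xi_2,\xi_3$ are crossed at speeds at least $6,2,36$ respectively, and thus in time $O(\nu)$.

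At a stop, the velocity in (8) changes sign within the layer. The coordinate therefore stays within $\nu$ of the stop until its driving sign changes. Its position within that layer does not affect the other equations.

By induction over the events, on each bounded time interval the two motions differ by $O(\nu)$ plus a constant times their initial distance. Apply persistence first to $\nu$ and then to $\varepsilon$. The resulting trap is congested, because the entry demand on it is $100$. ∎

### 6.2 The rings

**Proposition 6.** *For every $u\in(\rho_h,1)$, the graph $G_{n,h}$ has congested traps at loads arbitrarily close to $u$.*

The mechanism is that a discharging queue blocks the next diverge. Each ramp prolongs the blockage by a factor close to $1/(1-u)$, and the next queue fills in the meantime.

*Proof.* Choose $\eta$ small, then $H$ large, then $N$ large. Constants in $O(\cdot)$ depend only on $u$ and $h$.

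Let $\delta(y)$ equal $\min(y,1)$ on $[0,H]$ and $1/\eta$ from $H+1$ on, with linear interpolation. Put $\sigma_l(z)=\min(1,5-z)$ for $l<h$, and $\sigma_h(z)=\min(2,5-z)$. Use free exits of capacity $1$ and the following links.

| Link | Coordinate | Scale | Demand | Supply |
|---|---|---|---|---|
| entry into $v_j$ | $w_j$ | $1$ | $w$ | $N-w$ |
| $v_j\to m_{j,0}$ | $y_{j,0}$ | $1$ | $\delta(y)$ | $H+5-y$ |
| ramp into $m_{j,l}$ | $y_{j,l}$ | $\varepsilon^l$ | $\delta(y)$ | $N^2-y$ |
| path link into $m_{j,l}$ | $z_{j,l}$ | $\varepsilon^{l+1}$ | $z$ | $\sigma_l(z)$ |

Each entry link receives $u$ times its scale. At $v_j$, the path receives the fraction $\varepsilon^{h+1}$ and the other link receives the rest. All other split ratios are $1$. The load tends to $u$ as $\varepsilon\to0$.

Restrict the ramp coordinates to be at least $u/2$. This condition is forward invariant and strict at positive times. On this region the equations converge uniformly to
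$$\begin{aligned}
\dot w_j&=\min(u,N-w_j)-g_j,& g_j&=\min\{w_j,\,H+5-y_{j,0},\,\sigma_h(z_{j-1,h})\},\\
\dot y_{j,0}&=g_j-\min(y_{j,0},1),&\alpha_{j,0}&=\min\{1,1/\delta(y_{j,0})\},\\
\dot y_{j,l}&=\min(u,N^2-y_{j,l})-\gamma_{j,l-1},\quad&\alpha_{j,l}&=\min\{1,\sigma_{l-1}(z_{j,l-1})/\delta(y_{j,l})\}\quad(l\ge1),\\
\dot z_{j,l}&=\gamma_{j,l}-\alpha_{j,l}z_{j,l}.
\end{aligned}$$
Here $\gamma_{j,l}=\alpha_{j,l+1}\delta(y_{j,l+1})$ for $l<h$, and $\gamma_{j,h}=g_{j+1}$. Always $\gamma_{j,l}\le2$. By persistence, it suffices to find a trap for this limit system.

Call $(w_j,y_{j,0})$ *station $j$*. It is *open* when $\sigma_h(z_{j-1,h})=2$. The remaining coordinates with index $j$ form *chain $j$*. The chain is *clear* if its ramps are at most $H$ and all $z_{j,l}\le3$. A clear chain $j$ keeps station $j+1$ open. We use three facts.

**(F1)** While $y_{j,0}\le H$, a clear chain $j$ stays clear, with strict inequalities at later times. Indeed, $\alpha_{j,l}=1$ gives $\dot z_{j,l}\le2-z_{j,l}$. For $l<h$ this keeps $\sigma_l=1$, so the next ramp stays below $H$ and $\alpha_{j,l+1}=1$. Induct on $l$.

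**(F2)** Suppose $w_j(t')\le1$ and $y_{j,0}(t')\le H+1$. While station $j$ remains open, $g_j=w_j$ and $\dot w_j=u-w_j$. So $w_j<1$ after $t'$, the coordinate $y_{j,0}$ cannot increase while it is at least $1$, and
$$y_{j,0}(t)\le\max\{1,\ H+2-(1-u)(t-t')\}.$$

**(F3)** Call a nonnegative function $\gamma$ *small on $[0,T]$* if $\int_J\gamma=O(\eta|J|+1)$ for all subintervals $J$. If $\dot y=\min(u,\bar y-y)-\gamma$ with $\gamma$ small, then
$$y(T)\ge\min\{\bar y,(u-O(\eta))T\}-O(1).$$
To see this, integrate from the last time at which $y\ge\bar y-1$, or from $0$ if there is none.

Put $H'=(1+u)H/2$. Define $A_j$ by these conditions:

- $w_j\ge N-5H$ and $y_{j,0}\ge H+1$;
- for $i\ne j$, we have $y_{i,0}\le H'$ and chain $i$ is clear;
- for $i\ne j,j+1$, we have $w_i\le1$.

We show that every trajectory from $A_0$ reaches the interior of $A_1$ at a time greater than $1$. By symmetry, $\bigcup_jA_j$ is then a congested trap.

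Let $\tau$ be the first time at which $y_{1,0}=H$. By (F1), until $\tau$ the trajectory agrees with that of a modified system in which chain 1 is deleted and station 2 is always open. Steps 1–3 concern this modified system.

Apply (F2) and (F1) successively for $i=2,\dots,n-1$. These stations keep $w_i\le1$ and $y_{i,0}\le H'$, and their chains stay clear. Hence station 0 is always open.

*Step 1: station 0 discharges.* Let $t_0=\inf\{t:y_{0,0}<H+1\}$. Before $t_0$, the sum $w_0+y_{0,0}$ decreases at rate at least $1-u$, so $t_0$ is finite. The rate is exactly $1-u$ when $w_0\le N-5H$.

At $t_0$ we have $\dot y_{0,0}\le0$, which forces $w_0\le1$. Therefore
$$t_0\ge\frac{N-5H-1}{1-u}.$$
On $[0,t_0]$ we have $\alpha_{0,0}=\eta$. By (F2), $\alpha_{0,0}=1$ from $T_0=t_0+2/(1-u)$ on.

*Step 2: the ramps prolong the blockage.* We construct times $T_0\le\dots\le T_h$ such that $\alpha_{0,l}$ is small on $[0,T_l]$, equals $1$ afterwards, and
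$$T_l\ge\frac{(1-O(\eta))N}{(1-u)^{l+1}}-O(H).\tag{10}$$
Step 1 gives $T_0$. Suppose $T_l$ has been constructed. Since $0\le z_{0,l}\le5$,
$$\int_J\gamma_{0,l}\le5+5\int_J\alpha_{0,l}.$$
So $\gamma_{0,l}$ is small on $[0,T_l+2]$. From $T_l+2$ on, $z_{0,l}\le2+3e^{-2}<3$.

If $l<h$, then (F3) gives
$$y_{0,l+1}(T_l+2)\ge\frac{(1-O(\eta))uN}{(1-u)^{l+1}}-O(H)>H+1.$$
Afterwards this ramp drains, at rate exactly $1-u$ while it lies in $[1,N^2-1]$. Let $T_{l+1}$ be the time at which it reaches $H$. Since $1+u/(1-u)=1/(1-u)$, we obtain (10) for $l+1$.

On $[0,T_l+2]$ we have $\alpha_{0,l+1}\le2\gamma_{0,l}/u$. It then equals $\eta$ until $T_{l+1}-1/(1-u)$, and equals $1$ after $T_{l+1}$. This completes the induction.

*Step 3: station 1 fills and is released.* Put $T=T_h+2$. By Step 2, $g_1$ is small on $[0,T]$, and chain 0 is clear from $T$ on. On $[0,T]$,
$$y_{1,0}(t)\le\max\{1,H'-t/2\}+O(1)<H.$$
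In particular, $y_{1,0}(T)=O(1)$. Since $u>(1-u)^{h+1}$, (10) and (F3) give $w_1(T)\ge N-O(1)$.

After $T$, we have $g_1=2$ until $\tau$. Thus $H-O(1)\le\tau-T\le H$. By (F2),
$$y_{i,0}(\tau)\le uH+O(1)\qquad(i\ne1).$$

*Step 4: return to the trap.* Consider the unmodified system on $[\tau,\tau+2]$. Since $\dot y_{i,0}\le2$, we still have $y_{i,0}<H'$ for $i\ne1$. These chains remain strictly clear, so every station other than station 2 stays open.

Hence $w_i<1$ for $i\ne1,2$, and $g_1=2$. At time $\tau+2$,
$$y_{1,0}=H+2,\qquad w_1\ge N-2H-O(1)>N-5H.$$
The state lies in the interior of $A_1$. ∎

Proposition 6, Lemma 4(3) and Section 4 prove Theorem 2(c).

## 7. The classification

It remains to prove the upper bound in Theorem 2(b).

### Positive supplies

We first check that, on an acyclic graph, any trap can be replaced by a smaller one satisfying (P). We use that in all our constructions $d_i>0$ on $(0,\bar x_i]$ and $s_i>0$ on $[0,\bar x_i)$.

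Choose numbers $\theta_k<\bar x_k$ for internal links, working upstream from the terminal nodes. Suppose $x_l\le\theta_l$ for every out-link $l$ of the head of $k$. Then $\alpha$ at that node is bounded below. So $q_k$ is bounded below near $\bar x_k$, while $s_k(x)\to0$ there. Choose $\theta_k$ so that $\dot x_k$ is at most a negative constant whenever $x_k\ge\theta_k$.

Let $B=\{x:x_k\le\theta_k\text{ for all internal }k\}$. By induction, every trajectory eventually enters $B$, and trajectories from $B$ lie in its interior at all positive times.

If $A$ is a congested trap, then $A\cap B$ is nonempty, because trajectories return to $A$ at arbitrarily late times. It is a congested trap, and internal supplies are bounded below along its trajectories. Thus Lemma 4(2) applies to every subdivision of $G_\triangle$ or $G_{n,0}$ constructed above.

### Finding the subgraph

Suppose $G^\circ$ has a cycle of length at least three. We may assume that $G$ has no directed cycle. Delete duplicate parallel links; they will be restored by Lemma 4(2).

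A *source* of an undirected cycle is a node from which both cycle links leave. Define *sinks* similarly. Choose a cycle $\Gamma$ in $G^\circ$ with the least number $n\ge1$ of sources.

For each source, choose a directed *feed path* to it from an entry link. For each sink, choose an out-link, which exists because the sink is nonterminal. We claim:

- the feed paths are pairwise disjoint and meet $\Gamma$ only at their ends;
- the heads of the chosen out-links lie neither on $\Gamma$ nor on a feed path.

For $n=1$, any violation would create a directed cycle.

Let $n\ge2$. An *ear* is a path in $G^\circ$ with distinct ends on $\Gamma$ and no other node or link in $\Gamma$. Together with $\Gamma$, it forms two further cycles. By minimality, these have at least $2n$ sources in total. This excludes two kinds of ear.

1. *A directed path.* Its initial node is counted at most twice, and twice only if it is a source of $\Gamma$. Every other source of the new cycles is a source of $\Gamma$ and is counted once. The total is at most $n+1<2n$.
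2. *Two directed paths from a common node to two sources of $\Gamma$.* Those two sources are lost, and the common node is counted twice. The total is $n<2n$.

A feed path that meets $\Gamma$ before its end would contain an ear of the first kind. A chosen out-link ending on $\Gamma$ or on a feed path would also produce one. Two intersecting feed paths would give an ear of the second kind, starting at their last common node. This proves the claim.

The cycle, feed paths and chosen out-links therefore form a subdivision of $G_\triangle$ if $n=1$, and of $G_{n,0}$ if $n\ge2$, possibly with terminal nodes identified. Only entry links and out-links of the sources need to be subdivided.

Start from Proposition 5 or 6 and apply the three parts of Lemma 4 in order, shrinking the trap as above before part 2. This gives $\rho^*(G)\le101/102$ if $n=1$, and $\rho^*(G)\le1/2$ if $n\ge2$.

Finally, in a graph without parallel links, a cycle of $G^\circ$ of length one or two is a directed cycle. This completes the proof of Theorem 2. ∎

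**Scope.** The only graphs for which we do not decide whether $\rho^*=1$ are acyclic graphs whose $G^\circ$ has parallel links and becomes a forest when they are merged. For fixed demand and supply curves, $\operatorname{sr}(M)<1$ is only a sufficient condition; its sharpness in Theorem 2(c) is over all curves. Inputs of load exactly $1$ are not treated.
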